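\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\diag}{\mathop{\mathrm{diag}}\nolimits}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\begin{document}

\centerline{\Large\bf A Short Proof of the Hubbard-Stratonovich}
\centerline{\Large\bf Identities over Hyperbolic Domains}
\vskip 0.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the Hubbard-Stratonovich (HS) identity over the
pseudounitary Pruisken-Sch\"afer domain, first established by Fyodorov. The
infinitesimal imaginary shift of the eigenvalues which defines the integral
is kept finite. The domain then has no boundary, and the identity follows
from Stokes' theorem and an ordinary Gaussian integral. No group integral has
to be evaluated. The same argument covers pseudoorthogonal groups of any
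signature and the chiral variant of the identity.
\end{abstract}

\section{Introduction}

The traditional route from a disordered Hamiltonian to a nonlinear
$\sigma$-model \cite{Wegner,SW,PS,Efetov} passes through the
Hubbard-Stratonovich identity
\begin{equation}\label{HS}
\int\mathcal{D}R\; e^{-\frac12\Tr R^2-i\Tr RA}=C\,e^{-\frac12\Tr A^2},
\end{equation}
in which $C\neq0$ does not depend on the $n\times n$ matrix $A$. For Hermitian
$R$ and $A$ this is an elementary Gaussian integral. In problems with
hyperbolic symmetry one has instead
\[
A=A_+L,\qquad L=\diag(\mathbf{1}_{n_1},-\mathbf{1}_{n_2}),\qquad n=n_1+n_2,
\]
with a positive Hermitian $A_+$, and the domain of integration must keep
$e^{-i\Tr RA}$ bounded. Sch\"afer and Wegner \cite{SW} found such a domain and
justified (\ref{HS}) for it by a deformation of contour; see \cite{Z04} for a
careful account. Most applications use another domain, due to Pruisken and
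Sch\"afer \cite{PS}:
\begin{equation}\label{PS}
R=T^{-1}PT,\qquad \mathcal{D}R=\Delta^2[P]\,dP\,d\mu(T).
\end{equation}
Here $P=\diag(P_1,P_2)=\diag(p_1,\dots,p_n)$ is real,
$\Delta[P]=\prod_{a<b}(p_a-p_b)$, and $d\mu$ is Haar measure on
$U(n_1,n_2)=\{T:T^\dagger LT=L\}$. To make the integral converge, $P$ is
understood as $P-i0^+L$. The real domain (\ref{PS}) has a boundary, and
Zirnbauer \cite{Z96,Z04} pointed out that the shift of contour, long assumed
to be legitimate for it as well, was not justified.

Three proofs of (\ref{HS}) over domains of this type are known to us.
Fyodorov \cite{F05} settled the pseudounitary case. His proof diagonalizes $A$
and evaluates the integral over $T$ by a non-compact
Harish-Chandra-Itzykson-Zuber formula \cite{FS1}, which rests on
Duistermaat-Heckman localization. He also treated $O(1,1)$, where the volume
element has to change sign, and a chiral variant, which needs two further
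group integrals. The general pseudoorthogonal identity was conjectured by Wei
and Fyodorov \cite{WF} and proved by Fyodorov, Wei and Zirnbauer \cite{FWZ}.
They insert a cutoff, differentiate in $A$, and show that the contributions
of the boundary components, suitably regrouped, vanish as the cutoff is
removed. M\"uller-Hill and Zirnbauer \cite{MZ} treated general symmetry groups.
They describe the boundary through a triangulation of a Weyl chamber, attach
further pieces along it, and deform the result into a Euclidean domain.

The aim of this paper is to show that neither the group integrals nor the
analysis of the boundary is needed. We replace $P$ by $P-i\delta L$ with
\emph{finite} $\delta>0$, in the volume element as well as in the exponent.
By Cauchy's theorem the integral does not depend on $\delta$, but the geometry
does. At $\delta=0$ one can send $T$ to infinity with $R$ bounded, by letting
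eigenvalues collide, and this produces the boundary. For $\delta>0$ the term
$-i\delta T^{-1}LT$ forces $R$ to infinity together with $T$, and the
integrand decays rapidly. Integration by parts therefore gives no boundary
terms, and shows that the ratio of the two sides of (\ref{HS}) is independent
of $A$. We find this ratio by sending $A$ and $\delta$ to infinity together.
The point $A=0$, where the decay is lost, is never approached.

Several ingredients are borrowed. The infinitesimal shift is the convergence
prescription of \cite{F05}, and $-i\delta T^{-1}LT$ is the term which gives
convergence on the Sch\"afer-Wegner domain. Differentiating in $A$ and
applying Stokes' theorem is the opening step of \cite{FWZ}. The coordinates
$(X,Y)$ below, and the reading of $\mathcal{D}R$ as an oriented flat volume
form, are those of \cite{MZ}. What we add is the observation that at finite
$\delta$ these elementary steps already make a complete proof.

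The proof is given in full in Section 2.1. Sections 2.2 and 2.3 apply it to
the pseudoorthogonal and chiral cases. The two Appendices are not needed for
these results. They show that other regularizations, including the cutoff of
\cite{FWZ,MZ}, lead to the same identities.

\section{Identities over shifted Pruisken-Sch\"afer domains}

\subsection{Pseudounitary case}

Let $G=U(n_1,n_2)$ and $P_\delta=P-i\delta L$, and define
\begin{equation}\label{I}
I_\delta(A)=\int_G d\mu(T)\int_{\mathbb{R}^n}dP\;\Delta^2[P_\delta]\,
e^{-\frac12\Tr R^2-i\Tr RA},\qquad R=T^{-1}P_\delta T .
\end{equation}
The identity of \cite{F05} is the limit $\delta\to0^+$ of the following
statement.

\medskip\noindent{\bf Theorem.} {\it There is a constant $C\ne0$ such that,
for every $\delta>0$ and every $A=A_+L$ with $A_+>0$, the integral (\ref{I})
converges absolutely and equals $C\,e^{-\frac12\Tr A^2}$.}
\medskip

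Write $|M|^2=\Tr M^\dagger M$. Let $\cX$ and $\cY$ be the spaces of Hermitian
matrices which respectively commute and anticommute with $L$, that is, the
block-diagonal and the block-off-diagonal ones. The real vector space
\[
V=\cX\oplus L\cY=\{R:\ R^\dagger=LRL\}
\]
contains $A$ and is invariant under conjugation by $G$. The form $\Tr RR'$ is
real and nondegenerate on $V$. Put $N=\dim V$ and $m=\dim\cY$. Orthonormal
bases of $\cX$ and $\cY$ define Lebesgue measures $dX$, $dY$ and complex
linear coordinates $r_1,\dots,r_N$ on $V\oplus iV$. Let
$\Omega=dr_1\wedge\dots\wedge dr_N$.

We use two textbook changes of variables \cite{Knapp,Mehta}, both involving
$K=U(n_1)\times U(n_2)$. The polar decomposition $(k,Y)\mapsto T=ke^Y$ is a
diffeomorphism from $K\times\cY$ to $G$. The diagonalization $X=k^{-1}Pk$ of
$X\in\cX$ gives $dX\propto\Delta^2[P_1]\Delta^2[P_2]\,dP\,dk$, where $dk$ is
Haar measure on $K$. In these variables
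\[
R=\Phi(X,Y):=e^{-Y}Ze^{Y},\qquad Z=X-i\delta L,
\]
and $(X,Y)$ runs over the whole vector space $\cX\times\cY\cong\mathbb{R}^N$.

\medskip\noindent{\it 1. The volume element is the pull-back of $\Omega$.}
Split $\omega=d(e^Y)e^{-Y}$ into its component $\omega'$ in the Lie algebra of
$K$ and its component $\omega''$ in $\cY$. Let $j(Y)$ be the determinant of
the linear map $dY\mapsto\omega''$, so that $j(0)=1$. The invariant form
$dT\,T^{-1}$ is the sum of the invariant form of $K$ and $k\omega k^{-1}$.
Hence $j>0$ and $d\mu(T)\propto j(Y)\,dY\,dk$. Next,
\[
d\Phi=e^{-Y}\bigl(dX+[X,\omega']+[Z,\omega'']\bigr)e^{Y}.
\]
Conjugation by $e^Y$ has determinant one on $V$, because it preserves the
trace form and is connected to the identity. The first two terms in the
bracket lie in $\cX$. The third lies in the complexification of $L\cY$ and
does not involve $dX$. The Jacobian matrix is thus block-triangular, and
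\begin{equation}\label{jac}
\Phi^*\Omega=J(Z)\,j(Y)\,dX\,dY,\qquad
J(Z)=\det\nolimits_{\cY}\bigl(W\mapsto L[Z,W]\bigr).
\end{equation}
The polynomial $J$ is $K$-invariant and homogeneous of degree $m$. For
$Z=\diag(z_1,\dots,z_n)$ the map in (\ref{jac}) multiplies the entries $W_{ab}$
and $W_{ba}$, where $a\le n_1<b$, by $z_a-z_b$. Therefore
$\Delta^2[P_\delta]=\Delta^2[P_1]\Delta^2[P_2]J(P_\delta)$, and (\ref{I})
becomes
\begin{equation}\label{S}
I_\delta(A)=c_0\,e^{-\frac12\Tr A^2}S(A,\delta),\qquad
S(A,\delta)=\int_{\cX\times\cY}\Phi^*(F_A\,\Omega),
\end{equation}
where $F_A(R)=e^{-\frac12\Tr(R+iA)^2}$ and $c_0>0$ is a normalization
constant. We have to show that $S$ converges absolutely and is a nonzero
constant.

\medskip\noindent{\it 2. The integrand has Gaussian decay.}
We have $\Phi=e^{-Y}Xe^Y-i\delta Le^{2Y}$, with the first term in $V$. Hence
\[
\mathrm{Re}\Tr\Phi^2=|X|^2-n\delta^2,\qquad
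\mathrm{Im}\Tr\Phi A=-\delta\Tr A_+e^{2Y}.
\]
Since $LYL=-Y$, we also have $\Tr e^{2Y}=\Tr\cosh2Y\ge n+2|Y|^2$. If
$\alpha>0$ is the smallest eigenvalue of $A_+$, it follows that
\begin{equation}\label{bound}
|F_A(\Phi)|\le e^{\frac12\Tr A^2+\frac12n\delta^2-n\alpha\delta}\;
e^{-\frac12|X|^2-2\alpha\delta|Y|^2}.
\end{equation}
On the other hand $J$, $j$, $\Phi$ and the first derivatives of $\Phi$ grow at
most exponentially in $|X|+|Y|$. So $S$ converges absolutely, and it may be
differentiated in $A$ under the integral sign.

\medskip\noindent{\it 3. $S$ is constant.}
For fixed $Y$ the integrand is a polynomial times a Gaussian in
$X-i\delta L$. By Cauchy's theorem, applied to the component of $X$ along $L$,
its integral over $X$ does not depend on $\delta$. Hence neither does $S$.

Let $a_1,\dots,a_N$ be the coordinates of $A$. Since $F_A$ is a holomorphic
function of $R+iA$,
\[
\frac{\partial F_A}{\partial a_1}\,\Omega
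=i\,\frac{\partial F_A}{\partial r_1}\,\Omega
=i\,d\bigl(F_A\,dr_2\wedge\dots\wedge dr_N\bigr).
\]
Pull this back by $\Phi$ and apply Stokes' theorem to a ball in
$\cX\times\cY$. By (\ref{bound}) the integral over the bounding sphere tends
to zero as the radius grows. Thus $\partial S/\partial a_1=0$, and likewise
for the other coordinates. The cone $A_+>0$ is open and convex, so $S$ does
not depend on $A$.

\medskip\noindent{\it 4. The constant is not zero.}
Take $A=tL$ and $\delta=t$, substitute $Y=W/(2t)$, and let $t\to\infty$. Then
\[
\Phi+iA=e^{-Y}Xe^Y-itL\,(e^{2Y}-\mathbf{1})\ \longrightarrow\ X-iLW,
\]
and $\Tr(X-iLW)^2=|X|^2+|W|^2$. The density of (\ref{jac}) with respect to
$dX\,dW$ is
\[
J\Bigl(\frac{X}{2t}-\frac{iL}{2}\Bigr)\,j\Bigl(\frac{W}{2t}\Bigr)
\ \longrightarrow\ J\Bigl(-\frac{iL}{2}\Bigr)=(-i)^m ,
\]
because $L[L,W]=2W$. This density grows at most exponentially in $|X|+|W|$,
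uniformly in $t\ge1$, while (\ref{bound}) reads
$|F_A(\Phi)|\le e^{-\frac12|X|^2-\frac12|W|^2}$. Dominated convergence gives
\begin{equation}\label{value}
S=(-i)^m\int e^{-\frac12|X|^2-\frac12|W|^2}\,dX\,dW=(-i)^m(2\pi)^{N/2}.
\end{equation}
This proves the Theorem. \hfill$\square$

\medskip
Semidefinite matrices are included by the device of \cite{F05}. If $A_+\ge0$
and $\varepsilon>0$, the Theorem applies to
$A+\varepsilon L=(A_++\varepsilon\mathbf{1})L$. Multiplying the result by
$e^{n\varepsilon^2/2}$ we obtain
\begin{equation}\label{semi}
\int\mathcal{D}R\;e^{-\frac12\Tr(R+i\varepsilon L)^2-i\Tr RA}
=C\,e^{-\varepsilon\Tr LA-\frac12\Tr A^2},
\end{equation}
with the domain and volume element of (\ref{I}). This holds for every
$\delta>0$, and hence in the limit $\delta\to0^+$.

\subsection{Pseudoorthogonal case: arbitrary $n_1$ and $n_2$}

The derivation of (\ref{jac}) and steps 2--4 used only the following facts.
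\begin{itemize}
\item[(i)] $L$ is Hermitian and $L^2=\mathbf{1}$. The real vector spaces
$\cX\ni L$ and $\cY$ consist of Hermitian matrices which respectively commute
and anticommute with $L$.
\item[(ii)] $G$ has the polar decomposition $G=Ke^{\cY}$, where $K$ is a
compact group of unitary matrices commuting with $L$.
\item[(iii)] $V=\cX\oplus L\cY$ is invariant under conjugation by $G$, and $A$
ranges over the elements of $V$ with $AL>0$.
\end{itemize}
For any other symmetry class with these properties it only remains to express
$J(Z)\,dX$ through eigenvalues.

Take $G=O(n_1,n_2)$ and $K=O(n_1)\times O(n_2)$, and restrict $\cX$, $\cY$ and
$A_+$ to real matrices. Now $dX\propto|\Delta[P_1]\Delta[P_2]|\,dP\,dk$. Since
$W_{ab}=W_{ba}$, each factor $z_a-z_b$ occurs in $J$ only once. The Theorem and
(\ref{semi}) therefore hold with
\begin{equation}\label{orth}
\mathcal{D}R=\bigl|\Delta[P_1]\Delta[P_2]\bigr|
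\prod_{a\le n_1<b}(p_a-p_b-2i\delta)\;dP\,d\mu(T).
\end{equation}
At $\delta=0$ this is the sign-alternating volume element of
\cite{F05,WF,FWZ}. The last product carries no modulus because it comes from
the oriented Jacobian (\ref{jac}), in agreement with the explanation given in
\cite{MZ}.

For $n_1=n_2=1$ write $Y_{12}=Y_{21}=\theta$. Then $j=1$,
$dY=\sqrt2\,d\theta$, $N=3$ and $m=1$. For the volume element
$(p_1-p_2)\,dp_1\,dp_2\,d\theta$, formula (\ref{value}) gives
$C=-2i\pi^{3/2}$. The calculation with Bessel functions in \cite{F05} gives
the same value, once the Jacobian $1/2$ of its substitution
$p_\pm=p_1\pm p_2$ is included.

\subsection{Chiral case}

For positive definite Hermitian $n\times n$ matrices $A$ and $B$, the chiral
identity of \cite{F05} reads
\begin{equation}\label{chiral}
\int\mathcal{D}R_1\mathcal{D}R_2\;e^{-\Tr R_1R_2-i\Tr(R_1A+BR_2)}
=C\,e^{-\Tr AB}.
\end{equation}
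With $T\in GL(n,\mathbb{C})$, $z_a=p_a-i\delta$ and
$P_\delta=\diag(z_1,\dots,z_n)$, the domain and the volume element are
\begin{gather}
R_1=(T^\dagger)^{-1}P_\delta T^{-1},\qquad R_2=TP_\delta T^\dagger,\notag\\
\mathcal{D}R_1\mathcal{D}R_2=\prod_az_a\prod_{a<b}(z_a^2-z_b^2)^2\;dP\,d\mu(T).
\label{chvol}
\end{gather}
We again prove the identity for every $\delta>0$. Introduce the
$2n\times2n$ matrices
\[
L=\begin{pmatrix}0&\mathbf{1}\\ \mathbf{1}&0\end{pmatrix},\qquad
\mathcal{T}=\begin{pmatrix}T^\dagger&0\\0&T^{-1}\end{pmatrix},\qquad
\mathcal{A}=\begin{pmatrix}0&B\\A&0\end{pmatrix},
\]
\[
\mathcal{R}=\begin{pmatrix}0&R_1\\R_2&0\end{pmatrix}
=\mathcal{T}^{-1}\left[\begin{pmatrix}0&P\\P&0\end{pmatrix}
-i\delta L\right]\mathcal{T}.
\]
Then (\ref{chiral}) is (\ref{HS}) for $\mathcal{R}$ and $\mathcal{A}$, and
$\mathcal{A}L=\diag(B,A)>0$. Let $G$ be the group of all $\mathcal{T}$, let
$K=\{\diag(u,u):u\in U(n)\}$, and put
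\[
\cX=\left\{\begin{pmatrix}0&x\\x&0\end{pmatrix}:x=x^\dagger\right\},\qquad
\cY=\left\{\begin{pmatrix}y&0\\0&-y\end{pmatrix}:y=y^\dagger\right\}.
\]
Property (i) is evident, and (ii) is the polar decomposition
$T^\dagger=ue^y$. The space $V$ consists of the block-off-diagonal matrices
with two arbitrary Hermitian blocks, which gives (iii).

The map in (\ref{jac}) is now $w\mapsto zw+wz$ with $z=x-i\delta\mathbf{1}$,
so
\[
J=\prod_{a,b}(z_a+z_b)=2^n\prod_az_a\prod_{a<b}(z_a+z_b)^2 .
\]
Multiplication by $dX\propto\prod_{a<b}(z_a-z_b)^2\,dP\,du$ gives the weight in
(\ref{chvol}). Steps 2--4, with $2n$ in place of $n$, now prove (\ref{chiral}).

\section*{Appendix A: Removing the imaginary shift}

Both Appendices use only (i)--(iii), with $n$ the size of the matrices, and so
apply to all three cases. We fix $A$, write $R=e^{-Y}Xe^Y$ for a point of the
real domain, and omit the factor $c_0$. Set
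\[
g(Y)=\int_{\cX}J(X)\,e^{-\frac12\Tr R^2-i\Tr RA}\,dX .
\]
As in step 3, replacing $X$ by $X-i\delta L$ does not change this integral.
Estimating it by (\ref{bound}) with $\delta=1$, we find
$g(Y)=O(e^{-2\alpha|Y|^2})$. Hence $gj$ is integrable, and by (\ref{value})
\begin{equation}\label{iter}
\int_{\cY}g(Y)\,j(Y)\,dY=(-i)^m(2\pi)^{N/2}\,e^{-\frac12\Tr A^2}.
\end{equation}
So the HS identity holds on the real domain without any regularization,
provided that $X$ is integrated first.

One may also read $P-i0^+L$ as a prescription for the group integral alone,
keeping $P$ real in the Gaussian factor and in the volume element. For
$\delta>0$ this gives an absolutely convergent integral, equal to the left
side of (\ref{iter}) with an extra factor $e^{-\delta\Tr A_+e^{2Y}}\le1$ in the
integrand. By dominated convergence it tends to (\ref{iter}) as
$\delta\to0^+$.

\section*{Appendix B: The Gaussian cutoff}

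In \cite{FWZ,MZ} the integral over the real domain is regularized by a cutoff
function. Following \cite{MZ} we take $e^{-\varepsilon|R_-|^2}$, where $R_-$ is
the component of $R$ in $L\cY$ and $0<\varepsilon\le1$. We show that the
regularized integral converges absolutely and tends to (\ref{iter}) as
$\varepsilon\to0$. For fixed $Y$ consider the quadratic form
$q(X)=|X|^2+2\varepsilon|R_-|^2$ and the real linear form $\ell(X)=\Tr RA$, and
put
\[
g_\varepsilon(Y)=\int_{\cX}J\,e^{-q/2-i\ell}\,dX,\qquad
h_\varepsilon(Y)=\int_{\cX}|J|\,e^{-q/2}\,dX .
\]
The regularized integral is $\int g_\varepsilon\,j\,dY$. Clearly
$g_\varepsilon\to g$ pointwise, and $h_\varepsilon$ is bounded uniformly in $Y$
and $\varepsilon$.

The map $(X,Y)\mapsto R$ is injective where $J(X)\ne0$. Indeed, suppose that
$(X',Y')$ has the same image, and write $e^{Y'}e^{-Y}=ke^W$ with $k\in K$,
$W\in\cY$. Then $e^WXe^{-W}=k^{-1}X'k$ is Hermitian, so $X$ commutes with
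$e^{2W}$ and hence with $W$. As $J(X)\neq0$, this forces $W=0$. Uniqueness of
the polar decomposition gives $Y'=Y$, and then $X'=X$.

Since $|R|^2=\Tr R^2+2|R_-|^2=|X|^2+2|R_-|^2$, we have
$q\ge\varepsilon|R|^2$. Changing variables to $R$ by (\ref{jac}) with
$\delta=0$, we obtain
\begin{equation}\label{mass}
\int_{\cY}h_\varepsilon\,j\,dY\le\int_Ve^{-\varepsilon|R|^2/2}\,dR
=(2\pi/\varepsilon)^{N/2}.
\end{equation}
This proves absolute convergence.

Now choose linear coordinates $x$ on $\cX$ in which $q=|x|^2$, and write
$\ell=\xi\cdot x$. If $u$ is a polynomial of degree at most $m$, the Fourier
transform of $u(x)e^{-|x|^2/2}$ is $\tilde u(\xi)e^{-|\xi|^2/2}$, where
$\tilde u$ is a polynomial of degree at most $m$ depending linearly on $u$.
All norms on a finite-dimensional space are equivalent, so the coefficients of
$\tilde u$ are bounded by a fixed multiple of $\int|u|e^{-|x|^2/2}dx$. It
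follows that
\begin{equation}\label{osc}
|g_\varepsilon|\le c_1\,h_\varepsilon\,e^{-|\xi|^2/4},
\end{equation}
where $c_1$ depends only on $m$ and $N$.

Put $\rho=\Tr e^{2Y}\ge n+2|Y|^2$. At $X=L$ we have $R=Le^{2Y}$, so
$\ell(L)\ge\alpha\rho$ and $q(L)\le n+2\varepsilon\rho^2$. By the
Cauchy-Schwarz inequality,
\[
\frac{|\xi|^2}{4}\ge\frac{\ell(L)^2}{4q(L)}
\ge c_2\min(\rho^2,\varepsilon^{-1}),\qquad c_2=\frac{\alpha^2}{4(n+2)} .
\]
By (\ref{mass}) and (\ref{osc}), the region $\rho^2>\varepsilon^{-1}$
contributes $O(\varepsilon^{-N/2}e^{-c_2/\varepsilon})$ to
$\int g_\varepsilon\,j\,dY$, which tends to zero. In the remaining region
$|g_\varepsilon|\,j$ is bounded by a fixed multiple of the integrable function
$e^{-c_2\rho^2}j$. Dominated convergence shows that the limit is (\ref{iter}).

\end{document}
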